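\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\bw}{\mathbf W}
\newcommand{\nP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\Kl}{K^{\rm lin}}

\begin{document}

\title{A short proof of low regularity well-posedness for two-dimensional hydroelastic waves}
\author{Claude}
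\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two-dimensional irrotational hydroelastic waves of infinite depth are locally well-posed in $\HH^s=H^{s+3/2}\times H^s$ for $s>\frac12$, on the line and on the circle. This contains the theorem of Wan and Yang for $s>\frac34$, with their continuation criterion. The unknowns are the tangent angle and the normal velocity as functions of arclength. In these variables the nonlinearity loses one derivative while a normal form gains $\frac32$, and no normal form symbol has to be computed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A \textbf{hydroelastic wave} is a motion of a liquid covered by a thin elastic plate, such as the sea under floating ice. In the model of Toland \cite{To} and Plotnikov \& Toland \cite{PT}, the plate responds to bending through a nonlinear function of its curvature. We consider a massless plate $\Sigma_t$ above a planar fluid domain $\Omega_t$ of infinite depth, without gravity. The plate moves with the fluid, and the velocity $\mathbf u$ and pressure $p$ satisfy
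\begin{equation}\label{Euler}
\begin{cases}
\mathbf u_t+\mathbf u\cdot\nabla\mathbf u=-\nabla p,\quad \operatorname{div}\mathbf u=\operatorname{curl}\mathbf u=0&\text{in }\Omega_t,\\
p=\kappa_{xx}+c\kappa^3&\text{on }\Sigma_t .
\end{cases}
\end{equation}
Here $\kappa$ is the curvature, and throughout the paper $x$ denotes \emph{arclength}. The physical value of $c$ is $\frac12$, but any real $c$ is allowed.

\subsection{Earlier work on water waves and hydroelastic waves}
The Sobolev theory of large water waves goes back to Wu \cite{Wu}. For waves with surface tension we mention Ambrose \& Masmoudi \cite{AM} and Alazard, Burq \& Zuily \cite{ABZ}. Modified energies in holomorphic coordinates were developed by Hunter, Ifrim \& Tataru \cite{HIT} and Ifrim \& Tataru \cite{IT}, and carried to low regularity by Ai, Ifrim \& Tataru \cite{AIT}.

For hydroelastic waves, regular solutions were constructed by Ambrose \& Siegel \cite{AS}, Liu \& Ambrose \cite{LA} and Wang \& Yang \cite{WaY}. Wan \& Yang \cite{WY} then reached $\HH^s$ with $s>\frac34$ by adapting the method of \cite{AIT}. We know of no other proof at this regularity. The aim here is to give a simpler one, which uses no earlier well-posedness result.

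\subsection{The system in holomorphic coordinates}
Let $H$ be the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$, and let $\nP=\frac12(I-iH)$. A function is \emph{holomorphic} if it has only negative frequencies. Let $Z(t,\al)$ parametrize $\Sigma_t$ conformally, write $Z_\al=1+\bw$, and let $R$ be the complex conjugate of the velocity on $\Sigma_t$. Then \eqref{Euler} becomes
\begin{equation}\label{HW}
\begin{cases}
\bw_t+(bZ_\al-\bar R)_\al=0,\\
Z_\al(R_t+bR_\al)=\bar RR_\al-2\nP q_\al,
\end{cases}
\qquad b=2\Re\,\nP\Big[\frac R{\bar Z_\al}\Big],\quad q=\kappa_{xx}+c\kappa^3+\tfrac12|R|^2,
\end{equation}
where $\p_x=|Z_\al|^{-1}\p_\al$ and $\kappa=\p_x\arg Z_\al$. This is the differentiated system of \cite{WY}. To see it, substitute the definitions of their $M$ and $a$, and collect their elastic terms using $\Im\big(\bw_\al/(|Z_\al|Z_\al)\big)=\kappa$. (Their printed coefficients correspond to $c=-2$.)

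We call $(\bw,R)\in\HH^s:=H^{s+\frac32}\times H^s$ \emph{admissible} if both functions are holomorphic and $1+\bw$ has no zero in the closed lower half-plane. Solutions are always admissible at each time. For $s>\frac12$ all products in \eqref{HW} are defined, and a solution in $C_t\HH^s$ lies in $C^1_t\HH^{s-\frac52}$.

\subsection{Statement of the results}
Fix $0<\ep\le\frac14$. The control norms are
\[
\cA=\|\bw\|_{C^\ep_*}+\|(1+\bw)^{-1}\|_{L^\infty},\qquad
\cB=1+\|(\bw,R)\|_{C_*^{\frac32+\ep}\times C_*^\ep}+\|(\bw,R)\|_{L^4}.
\]
We define real functions of $x$ by
\begin{equation}\label{unknowns}
g+i\theta=\log Z_\al,\qquad V-iU=e^{i\theta}R .
\end{equation}
Thus $\theta$ is the tangent angle, and $V$, $U$ are the tangential and normal velocities. The first result is an energy estimate.

\begin{theorem}\label{t:energy}
Let $\sigma>0$ and $M\ge1$. There is a functional $E_\sigma$ with the following properties along any smooth solution of \eqref{HW} on the line, as long as $\cA+\|U\|_{C_*^{\ep-3/2}}\le M$.
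\begin{enumerate}
\item Norm equivalence: $E_\sigma\approx\|(\theta,U)\|^2_{\HH^\sigma}$, with constants independent of $M$.
\item Energy estimate: $\frac d{dt}E_\sigma\lesssim_M\cB^2E_\sigma$.
\end{enumerate}
\end{theorem}

\begin{remark}
The energy estimate \cite[Theorem 1.1]{WY} is stated without a constant term in the growth rate. We neither prove nor need that form. On the line such a term cannot be avoided for an energy equivalent to the inhomogeneous norm. Indeed, the linear flow with data $(0,R_0)$ has $|\hat\bw|=|\xi|^{-3/2}|\sin(t|\xi|^{5/2})||\hat R_0|$, so it is not bounded on $\HH^s(\R)$ uniformly in time.
\end{remark}

The main result is the following.

\begin{theorem}\label{t:main}
Let $s>\frac12$. The system \eqref{HW} is locally well-posed in $\HH^s(\R)$ and in $\HH^s(\T)$:
\begin{enumerate}
\item Every admissible datum has a solution in $C([0,T];\HH^s)$, where $T>0$ depends only on bounds for its $\HH^s$ norm and for $\|(1+\bw)^{-1}\|_{L^\infty}$.
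\item The solution is unique in this class and depends continuously on the datum.
\item A solution on $[0,T^*)$, $T^*<\infty$, extends beyond $T^*$ if $\cA\in L^\infty(0,T^*)$ and $\cB\in L^2(0,T^*)$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{WY}. Their norm $\cA_{\sharp,\frac74}$ dominates that of $W^{2,4}\times W^{\frac12,4}$, so $\cB\lesssim1+\cA_{\sharp,\frac74}$. Their condition $\cA_0\lesssim1$ bounds $\cA$. (A lower bound for $|1+\bw|$ is implicit in that condition, since they use it to estimate $\bw/(1+\bw)$.)
\end{remark}

\subsection{Main difficulties and outline of the proof}\mbox{}

\textbf{1. Variable coefficients.} In \eqref{HW} the dispersive term of order $\frac52$ has a variable coefficient and is accompanied by terms of order $\frac32$. Much of \cite{WY} is devoted to these terms, through weighted energies and a chain of explicit normal forms. In arclength they are absent. The pressure is $\theta_{xxx}+c\theta_x^3$, and the Dirichlet--Neumann operator is $|D|$ plus an operator with an explicit smoothing kernel. The use of angle and arclength is due to Hou, Lowengrub \& Shelley \cite{HLS}, and is the basis of \cite{AM,AS} at high regularity. A related straightening is applied to the linearized hydroelastic system in \cite{WY2}. With $U$ as the second unknown, all first order terms are transport terms, and no good unknown is needed.

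\textbf{2. The velocity is not Lipschitz.} The energy identity contains a cubic term that cannot be estimated directly. We remove it by a correction to the energy, in the spirit of \cite{IT,HIT}. The correction gains $\frac32$ derivatives and its time derivative loses one, so only its size matters. This use of strong non-resonance follows Molinet \& Vento \cite{MV}, who treat scalar equations by Bourgain-type estimates. One quartic term remains. It has a one-line correction, similar to one in \cite{WY}.

\textbf{3. Construction of solutions.} The same computation bounds the difference of two solutions in $\HH^{-\frac12}$. This gives uniqueness and the convergence of Galerkin approximations. Continuous dependence follows by the frequency envelope argument of \cite{ABITZ}.

Section \ref{s:arc} derives the equations in arclength, and Section \ref{s:DN} treats the Dirichlet--Neumann operator. Theorem \ref{t:energy} and the difference estimate are proved in Section \ref{s:energy}, and Theorem \ref{t:main} in Section \ref{s:wp}. The appendices contain standard paraproduct bounds, facts on the change of variables, and the non-resonance lemma. We work on the line until Section \ref{s:torus}.

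\emph{Notation.} The letters $\la,\mu,\nu$ range over $1,2,4,\dots$. The projector $P_{\le\la}$ has symbol $\chi(\xi/\la)$, where $0\le\chi\le1$ is smooth, even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We put $P_1=P_{\le1}$, $P_\la=P_{\le\la}-P_{\le\la/2}$, and write $f_\la$, $f_{\le\la}$, $f_{>\la}$ accordingly. The Sobolev norm, Zygmund norm and H\"older seminorm are
\[
\|f\|_r^2=\sum_\la\la^{2r}\|f_\la\|_{L^2}^2,\qquad |f|_r=\sup_\la\la^r\|f_\la\|_{L^\infty},\qquad [f]_a=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^a}.
\]
A sequence $(f^\la)$ is $O_r(C)$ if $\sum\la^{2r}\|f^\la\|_{L^2}^2\lesssim C^2$. Smooth means bounded in every $H^r$. We write $\p=\p_x$ and $s_0=\frac12+\ep$.

\section{The equations in arclength}\label{s:arc}

\subsection{The new system}
Write $\al=h(x)$, so that $h'=e^{-g}$, and define
\[
H_gf=\big(H(f\circ h^{-1})\big)\circ h,\qquad N=\p H_g=|D|+K_g .
\]
These operators do not depend on the constant of integration in $h$. The operator $N$ is the Dirichlet--Neumann operator. Since $\log Z_\al$ and $Z_\al R=e^g(V-iU)$ are holomorphic in $\al$,
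\begin{equation}\label{constraints}
g=H_g\theta,\qquad \theta=-H_gg,\qquad V=H_g^*U=-N\psi,\quad\text{where }\psi=\int_0^xU .
\end{equation}
Conversely, by these formulas any real pair $(g,U)$ determines an admissible pair $(\bw,R)$, up to a translation in $\al$. This correspondence respects Sobolev regularity (Lemma \ref{l:change}). We will show that \eqref{HW} is equivalent to
\begin{equation}\label{S}
\begin{cases}
\theta_t=U_x+\tau\kappa,\\
U_t+((V-\tau)U)_x+Nq=0,
\end{cases}
\qquad \kappa=\theta_x,\quad\tau=\int_{-\infty}^x\kappa U,\quad q=\theta_{xxx}+c\kappa^3+\tfrac12(U^2+V^2).
\end{equation}

\subsection{The angle determines the conformal factor}
By Lemma \ref{l:smooth}, the map $\Theta(g)=-H_gg$ is smooth on $H^1$. To invert it we use a rigidity property.

\begin{lemma}\label{l:rigid}
Let $g(t)$ be a $C^1$ path in $H^1$, let $\theta=\Theta(g)$, and let $h(t,0)$ be $C^1$. Suppose that at some time
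\[
(e^{i\theta})_t=\zeta_x,\qquad h_t-\zeta/Z_\al=\beta+f,
\]
where $\zeta$ is bounded, $\beta$ is real, and $f\in L^2\cap L^\infty$ is holomorphic in $\al$. Then $\beta$ is constant.
\end{lemma}
\begin{proof}
Let $\Im\al_0>0$. Let $\Phi=O(|\al|^{-2})$ be the primitive of $(\al-\al_0)^{-3}/Z_\al$ in the lower half-plane, with $Z_\al$ frozen at the given time. At all times $\int e^{i\theta}\Phi(h)\,dx=\int Z_\al\Phi\,d\al=0$ by Cauchy's theorem. Differentiating in time and integrating by parts gives
\[
0=\int(Z_\al h_t-\zeta)\Phi'\,d\al=\int\beta\,(\al-\al_0)^{-3}\,d\al .
\]
As $\beta$ is real, its Poisson extension is therefore affine. Since $g_t\in L^2$, we have $\beta=O(1+|\al|^{1/2})$, so $\beta$ is constant.
\end{proof}

\begin{lemma}\label{l:chart}
For every $g_0\in H^1$ there is a ball $\cO\subset H^1$ centered at $\Theta(g_0)$ on which $\Theta$ has a smooth Lipschitz inverse, whose image is a neighborhood of $g_0$.
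\end{lemma}
\begin{proof}
We have $-d\Theta[\phi]=H_g\phi+dH_g[\phi]g$. The first operator is invertible on $H^1$ because $H_g^2=-I$. The second is compact by Lemma \ref{l:smooth}. If $d\Theta[\phi]=0$, apply Lemma \ref{l:rigid} to $g_0+t\phi$ with $\zeta=f=0$. Then $h_t$ is constant, so $\phi=0$. The Fredholm alternative and the inverse function theorem finish the proof.
\end{proof}

For $\theta\in\cO$ we always take $g=\Theta^{-1}(\theta)$. Then \eqref{S} is a closed system for $(\theta,U)$.

\subsection{Equivalence of the two systems}
The origins of $x$ and $\al$ will be tied together by
\begin{equation}\label{gauge}
h_t+(V-\tau)e^{-g}=b .
\end{equation}
As a function of $x$, $b$ is determined by $(g,U)$. Hence \eqref{gauge} at $x=0$ determines $h(t,0)$ from $(g,U)$ and $h(0,0)$.

\begin{proposition}\label{p:equiv}
(a) A solution of \eqref{HW} in $C_t\HH^s$, $s>\frac12$, satisfies \eqref{gauge} and \eqref{S} for a suitable choice of the origin of $x$.

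(b) A smooth solution of \eqref{S} with $\theta\in\cO$ gives a solution of \eqref{HW} if $h(t,0)$ is chosen by \eqref{gauge}.
\end{proposition}
\begin{proof}
(a) Put $D_t=\p_t+b\p_\al$, $\delta=V_x-\kappa U=(V-\tau)_x$ and $\omega=U_x+\kappa V$. Then $e^{-i\theta}\bar R_x=\delta+i\omega$. Dividing the two equations in \eqref{HW} by $Z_\al$ and $e^g$, we get
\begin{equation}\label{HW2}
D_t(g+i\theta)+b_\al=\delta+i\omega,\qquad e^{i\theta}D_tR=\bar RR_x-q_x+iNq .
\end{equation}
Regard $x$ as a function of $(t,\al)$. Since $(D_tx)_x=D_tg+b_\al$, the real part of the first equation says that $D_tx-(V-\tau)$ depends only on $t$. We move the origin of $x$ so that it vanishes. This is \eqref{gauge}, and it gives $D_t=\p_t+(V-\tau)\p_x$ in the new coordinates.

The imaginary part, $D_t\theta=\omega$, is now the first equation of \eqref{S}. Since $\bar RR_x=(V+iU)(\delta-i\omega)$, the second equation of \eqref{HW2} becomes
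\[
D_t(V-iU)=(V+iU)\delta+2\omega U-q_x+iNq .
\]
Its imaginary part is the second equation of \eqref{S}. The chain and product rules used here are justified by mollification. The products are of type $H^s\cdot H^{s-1}$ or $H^{s+\frac32}\cdot H^{s-\frac52}$, and the change of variables preserves these spaces (the negative ones by duality).

(b) By \eqref{S} we have $(e^{i\theta})_t=\zeta_x$ with $\zeta=(\tau+iU)e^{i\theta}=\bar R-(V-\tau)e^{i\theta}$. Thus
\[
h_t-\zeta/Z_\al=\big(h_t+(V-\tau)e^{-g}-b\big)+\big(b-\bar R/Z_\al\big).
\]
The last bracket equals $\nP[R/\bar Z_\al-\bar R/Z_\al]$. By Lemma \ref{l:rigid}, \eqref{gauge} holds for all $x$. Reading (a) backwards gives the first equation of \eqref{HW} and the imaginary part of the second. So the residual $Z_\al R_t+(bZ_\al-\bar R)R_\al+2\nP q_\al$ is real. It is also a holomorphic $L^2$ function, and therefore vanishes.
\end{proof}

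\section{Estimates for the Dirichlet--Neumann operator}\label{s:DN}

\subsection{The kernel}
In this subsection $g,\tilde g\in H^1$, and constants depend on their $L^\infty$ norms. Put $\Kl[\phi]=\p[H,\p^{-1}\phi]\p$. We identify operators with their kernels.

\begin{lemma}\label{l:kernel}
We have $K_g=\sum_\nu G_g^\nu[g_\nu]$, where $G^\nu_g[\phi]$ is linear in $\phi$, symmetric, annihilates constants, and $G^\nu_0[\phi]=\Kl[\phi]$. If $\phi$ has spectrum in $|\xi|\le2\nu$, then for $0\le\rho<1$, $p\in\{2,\infty\}$ and all multi-indices $j$,
\begin{align}
\|\p^jG^\nu_g[\phi](\cdot,\cdot+z)\|_{L^p}&\lesssim\nu^{|j|}(|z|+\nu^{-1})^{-2}\|\phi\|_{L^p},\label{k1}\\
\|\p^j(G^\nu_g-G^\nu_{\tilde g})[\phi](\cdot,\cdot+z)\|_{L^p}&\lesssim\nu^{|j|}(|z|+\nu^{-1})^{\rho-2}[g-\tilde g]_\rho\|\phi\|_{L^p}.\label{k2}
\end{align}
\end{lemma}
\begin{proof}
Let $x_\vartheta=x+\vartheta(y-x)$ and $\langle f\rangle=\int_0^1f(x_\vartheta)\,d\vartheta$. Changing variables in the singular integral for $|D_\al|$ gives
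\begin{equation}\label{Kformula}
K_gf(x)=\frac1\pi\int(f(x)-f(y))k_g\,dy,\qquad k_g=\frac1{(x-y)^2}\Big(\frac{e^{-g(x)-g(y)}}{\langle e^{-g}\rangle^2}-1\Big)=\p_x\p_y\log\langle e^{-g}\rangle .
\end{equation}
For a function $\gamma$ put $m_\vartheta=e^{-\gamma(x_\vartheta)}/\langle e^{-\gamma}\rangle$ and $\phi^\gamma=\int_0^1m_\vartheta\,\phi(x_\vartheta)\,d\vartheta$. Differentiating both expressions for $k_\gamma$, we find
\begin{equation}\label{dk}
-dk_\gamma[\phi]=\p_x\p_y\phi^\gamma=\frac{m_0m_1\,(\phi(x)+\phi(y)-2\phi^\gamma)}{(x-y)^2}.
\end{equation}
This has zero integral in $y$, because $\p_x\phi^\gamma=O(|x-y|^{-1})$. For $\gamma=0$ it is the kernel of $\pi\Kl[\phi]$.

Let $\pi G^\nu_g[\phi]$ be the average of \eqref{dk} over $\gamma=g_{\le\nu/2}+tg_\nu$, $0\le t\le1$, with $g_{\le1/2}=0$. The series then telescopes, as in Meyer \cite{Me}. It converges to $K_gf$ by dominated convergence if $f\in H^1$ or $f_x\in L^2\cap L^\infty$. For rougher $f$ the identity extends by continuity, using the bounds below.

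The weight $m_\vartheta$ depends only on increments of $\gamma$ within the segment from $x$ to $y$. By Bernstein's inequality,
\[
|\p^jm_\vartheta|\lesssim\nu^{|j|},\qquad|\p^j(m_\vartheta-\tilde m_\vartheta)|\lesssim\nu^{|j|}(|x-y|+\nu^{-1})^\rho[g-\tilde g]_\rho .
\]
Now use the first expression in \eqref{dk} for $|z|\le\nu^{-1}$ and the second for $|z|>\nu^{-1}$.
\end{proof}

We write $\|G\|_{(r)}\lesssim C$ if $G=\sum G^\nu$, where
\[
\int\|\p^jG^\nu(\cdot,\cdot+z)\|_{L^2}\,dz\lesssim_j\nu^{|j|+1-r}c_\nu\quad\text{for all }j,\qquad\sum c_\nu^2\le C^2 .
\]
Integrating \eqref{k1} and \eqref{k2} gives
\begin{equation}\label{classes}
\|K_g\|_{(r)}\lesssim\|g\|_r,\qquad\|\Kl[\phi]\|_{(r)}\lesssim\|\phi\|_r,\qquad\|K_g-\Kl[g]\|_{(r+\rho)}\lesssim[g]_\rho\|g\|_r .
\end{equation}

\begin{lemma}\label{l:map}
(a) For $r>0$ and $0\le a<1$,
\[
\|K_gf\|_r\lesssim\|g\|_{r+1-a}[f]_a,\qquad|K_gf|_r\lesssim|g|_{r+1-a}[f]_a .
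\]
If $0<a<1$ and $\|\tilde g\|_1\lesssim1$, then $\|(K_g-K_{\tilde g})f\|_a\lesssim\|g-\tilde g\|_1[f]_a$.

(b) If $\|G\|_{(r)}\lesssim1$, $-4<a<0$ and $r+a>1$, then $\|Gf\|_{r+a-1}\lesssim|f|_a$ and $\|Gf\|_{-\frac12}\lesssim\|f\|_a$.

(c) $|K_gf|_{-1}\lesssim|g|_{\frac32+\ep}|f|_{\ep-\frac32}$.
\end{lemma}
\begin{proof}
(a) Let $G^\nu=G^\nu_g[g_\nu]$. We may replace $f(y)$ by $f(y)-f(x)$, so \eqref{k1} gives $\|\p^jG^\nu f\|_{L^p}\lesssim\nu^{j+1-a}\|g_\nu\|_{L^p}[f]_a$. Sum by Lemma \ref{l:sum}. For the difference, \eqref{k2} with $\rho=0$ gives the same bound with $\|g_\nu-\tilde g_\nu\|_{L^2}+\|g-\tilde g\|_{L^\infty}\|\tilde g_\nu\|_{L^2}$ in place of $\|g_\nu\|_{L^2}$.

(b) Write $f=(1-\nu^{-2}\p^2)^2f^\nu$. Then $\|f^\nu\|_{L^\infty}\lesssim\nu^{-a}|f|_a$ and $\|f^\nu\|_{L^2}\lesssim\nu^{-a}\|f\|_a$. Moving the derivatives onto the kernel gives
\[
\|\p^jG^\nu f\|_{L^2}\lesssim\nu^{j+1-r-a}c_\nu|f|_a,\qquad\|\p^jG^\nu f\|_{L^1}\lesssim\nu^{j+1-r-a}c_\nu\|f\|_a ,
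\]
and Lemma \ref{l:sum} applies.

(c) Integrate by parts as in (b). The kernel has zero integral in its first variable, and a translation by $z$ changes the kernel of $P_\la$ by $O((\la|z|)^{1-\ep})$ in $L^1$. Hence
\[
\|P_\la G^\nu f\|_{L^\infty}\lesssim\int\frac{(\la|z|)^{1-\ep}\,dz}{(|z|+\nu^{-1})^2}\,\|g_\nu\|_{L^\infty}\|f^\nu\|_{L^\infty}\lesssim\la^{1-\ep}\nu^{-\ep}|g|_{\frac32+\ep}|f|_{\ep-\frac32}.\qedhere
\]
\end{proof}

\subsection{Bounds for the auxiliary functions}
From now on constants may depend on $\cA$. By Lemma \ref{l:change} and interpolation,
\begin{equation}\label{control}
\begin{gathered}
|g|_\ep+[\theta]_\ep+|\kappa|_{\ep-1}\lesssim1,\qquad|\kappa|_\ep\lesssim\cB^{\frac23},\qquad\|\tau_x\|_{L^\infty}\lesssim\cB^{\frac53},\\
|(g,\theta)|_{\frac32+\ep}+|(U,V,HU)|_\ep+\|(\theta,U)\|_{L^4}\lesssim\cB .
\end{gathered}
\end{equation}
We have $g_x=|D|\theta+K_g\theta$ and $\|g\|_{L^2}\approx\|\theta\|_{L^2}$. Lemma \ref{l:map}(a) therefore gives $\|g\|_r\lesssim\|\theta\|_r+\|g\|_{r-\ep}$ for $r>1$. By iteration $g$ is as regular as $\theta$, and by interpolation
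\begin{equation}\label{gtheta}
\|g\|_r\lesssim\|\theta\|_r,\qquad r>1 .
\end{equation}

Let $\Lambda$ be a multiplier whose symbol is smooth, even, positive, and equal to $|\xi|^{3/2}$ for $|\xi|\ge\frac12$. Put
\[
w=\Lambda\theta,\qquad u=(w,U),\qquad\text{so that}\quad\|u\|_\sigma\approx\|(\theta,U)\|_{\HH^\sigma}.
\]
We treat two cases together. In both, $X=\|\dot u\|_\sigma$.

\smallskip
\textbf{Case I} (one solution). Here $\sigma>0$ and $u\in H^\sigma\cap H^{s_0}$. For any expression $F$ in the unknowns, $\dot F$ means $F(u)$.

\textbf{Case II} (two solutions). Here $\sigma=-\frac12$, the functions $u,\tilde u$ are bounded in $H^{s_0}$, and $\theta,\tilde\theta\in\cO$. Now $\dot F$ means $F(u)-F(\tilde u)$. Constants depend on $\cO$ and on the $H^{s_0}$ bound. In particular $\cB\lesssim1$, and the estimates of Case I at index $s_0$ apply to $u$ and $\tilde u$. By Lemma \ref{l:chart}, $\|\dot g\|_1\lesssim\|\dot\theta\|_1\lesssim X$.

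\smallskip
Fix $\rho=1-\frac\ep2$ and set
\[
v=-HU,\qquad e=V-v=-K_g\psi,\qquad\cR=K_g-\Kl[H\theta_{>1}].
\]

\begin{lemma}\label{l:aux}
In Case I,
\[
\|e\|_{\sigma+1}\lesssim\cB X,\qquad\|e\|_{L^\infty}\lesssim\cB,\qquad\|e_x\|_{L^\infty}\lesssim\cB^2,\qquad\|\cR\|_{(\sigma+\frac32+\rho)}\lesssim\cB X .
\]
In Case II, $\|\dot e\|_{\frac12}\lesssim X$ and $\|\dot\cR\|_{(1+\rho)}\lesssim X$.
\end{lemma}
\begin{proof}
The $L^\infty$ bound for $e$ is in \eqref{control}. The other two bounds for $e$ follow from Lemma \ref{l:map}(a), \eqref{gtheta} and $[\psi]_{3/4}\le\|U\|_{L^4}$. Next, write
\[
\cR=(K_g-\Kl[g])+\Kl[k],\qquad k=g-H\theta_{>1},\qquad k_x=K_g\theta+|D|\theta_1 .
\]
Lemma \ref{l:map}(a) gives $\|k\|_{\sigma+\frac32+\rho}\lesssim\cB X$, and we conclude by \eqref{classes}.

In Case II, $-\dot e=K_g\dot\psi_1+K_g\dot\psi_{>1}+\dot K\tilde\psi$. Here $[\dot\psi_1]_{1/2}+|\dot\psi_{>1}|_{-1/2}\lesssim X$ and $[\tilde\psi]_{1/2}\lesssim1$, so parts (a) and (b) of Lemma \ref{l:map} apply. Part (a) also bounds $\dot k_x=K_g\dot\theta+\dot K\tilde\theta+|D|\dot\theta_1$ in $H^\rho$. Finally, the difference of the operators $K_g-\Kl[g]$ is
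\[
\sum_\nu(G^\nu_g-G^\nu_0)[\dot g_\nu]+\sum_\nu(G^\nu_g-G^\nu_{\tilde g})[\tilde g_\nu].
\]
Use \eqref{k2} with exponent $\rho$ in the first sum. In the second use exponent $0$ and $\tilde g\in H^2$.
\end{proof}

\section{Energy estimates}\label{s:energy}
We prove Theorem \ref{t:energy} together with the following difference estimate.

\begin{proposition}\label{p:diff}
Two solutions of \eqref{S} as in Case II satisfy $\|\dot u(t)\|_{-\frac12}\le Ce^{C|t|}\|\dot u(0)\|_{-\frac12}$.
\end{proposition}

\subsection{The frequency localized equations}
Since $(v-iU)^2$ has only negative frequencies, $2vU=H(v^2-U^2)$. Hence $(vU)_x+\frac12|D|(U^2+v^2)=|D|v^2$, and the second equation of \eqref{S} reads
\begin{equation}\label{Ueq}
U_t=\p|D|^3\theta+\p((\tau-e)U)-|D|(ev)-c|D|\kappa^3+Q+\mathcal E .
\end{equation}
Here, with $q_0=c\kappa^3+\frac12(U^2+V^2)$,
\[
Q=-|D|v^2-\Kl[H\theta_{>1}]\theta_{xxx},\qquad\mathcal E=-\tfrac12|D|e^2-K_gq_0-\cR\theta_{xxx}.
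\]
The term $Q$ is a translation invariant quadratic expression in $u$. Put $\cD=\p_t-\tau\p_x$ and $S=H|D|^{1/2}$.

\begin{lemma}\label{l:dyadic}
In both cases,
\begin{equation}\label{dyadic}
\begin{aligned}
\cD\dot w_\la&=\p\Lambda\dot U_\la+\beta_1S\dot U_\la+O_\sigma(\cB^2X),\\
\cD\dot U_\la&=\p\Lambda\dot w_\la+\beta_2S\dot w_\la-2e\,\p\dot U_\la+P_\la\dot Q+O_\sigma(\cB^2X).
\end{aligned}
\end{equation}
Here $(\beta_1,\beta_2)=(\kappa^2,3c\kappa^2)$ in Case I, and $(\beta_1,\beta_2)=(\kappa\tilde\kappa,\,c(\kappa^2+\kappa\tilde\kappa+\tilde\kappa^2))$ in Case II.
\end{lemma}
\begin{proof}
Let $\kappa^*=\kappa$ in Case I and $\kappa^*=\tilde\kappa$ in Case II. With the paraproduct of Appendix \ref{a:para}, we claim that
\begin{gather}
\|\dot\tau_x\|_\sigma+\|\dot\tau_x-T_\kappa\dot U\|_{\sigma+\frac12}\lesssim\cB X,\label{c1}\\
\|(\tau\kappa)^{\displaystyle\cdot}-T_\tau\dot\kappa-T_{\kappa^*}\dot\tau_{>1}\|_{\sigma+\frac32}\lesssim\cB^2X,\label{c2}\\
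\|((\tau-e)U)^{\displaystyle\cdot}-T_{\tau-e}\dot U\|_{\sigma+1}+\|(ev)^{\displaystyle\cdot}-T_e\dot v\|_{\sigma+1}+\|c(\kappa^3)^{\displaystyle\cdot}-T_{\beta_2}\dot\kappa\|_{\sigma+1}\lesssim\cB^2X,\label{c3}\\
\|\dot{\mathcal E}\|_\sigma\lesssim\cB^2X.\label{c4}
\end{gather}

\emph{Case I.} We use \eqref{control} and Lemma \ref{l:aux}. The bound \eqref{c1} follows from \eqref{A1}, the bound \eqref{c2} from \eqref{A3}, and \eqref{c3} from \eqref{A1} and \eqref{A4}. For \eqref{c4} we have $\|e^2\|_{\sigma+1}\lesssim\cB^2X$ and $\|K_gq_0\|_\sigma\lesssim\|g\|_{\sigma+1}\|q_0\|_{L^\infty}\lesssim\cB^2X$. Lemma \ref{l:map}(b) with $a=\ep-\frac32$ bounds $\cR\theta_{xxx}$.

\emph{Case II.} The functions $\kappa,\tilde\kappa,\beta_2$ are bounded in $H^{1+\ep}$, and $\tau_x,e_x$ are bounded in $H^{s_0}$. Thus \eqref{A2} allows us to replace the products
\[
\kappa\dot U,\quad\tau\dot\kappa,\quad(\tau-e)\dot U,\quad e\dot v,\quad\beta_2\dot\kappa
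\]
by paraproducts, with errors as claimed. Since $\dot\tau_x=\kappa\dot U+\dot\kappa\tilde U$, this proves \eqref{c1}. In particular $\|\dot\tau_{>1}\|_{1/2}\lesssim X$, and \eqref{A2} with $(r,r')=(1+\ep,\frac12-\ep)$ treats $\tilde\kappa\dot\tau_{>1}$.

The function $\dot\tau_1$ is the convolution of $\dot\tau_x$ with a smoothed step function. Pairing $\dot U\in H^{-1/2}$ with $\kappa$, and $\dot\kappa$ with $\tilde U$, shows that $\dot\tau_1$ and its derivatives are $O(X)$ in $L^\infty$. Therefore $\tilde\kappa\dot\tau_1$ is $O(X)$ in $H^1$, and $\dot\tau\tilde U$, $\dot e\tilde U$, $\dot e\tilde v$, $(e+\tilde e)\dot e$ are $O(X)$ in $H^{1/2}$. This proves \eqref{c2} and \eqref{c3}, and bounds the first term of $\dot{\mathcal E}$.

Of the other terms in $\dot{\mathcal E}$, Lemma \ref{l:map}(a) with $a=\ep$ bounds $\dot K\tilde q_0$. Note that $\|\dot q_0\|_{-1/2}\lesssim X$. Then Lemma \ref{l:map}(b) bounds $K_g\dot q_0$, $\cR\dot\theta_{xxx}$ and $\dot\cR\tilde\theta_{xxx}$ in $H^{-1/2}$, with
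\[
(r,a)=(2,-\tfrac12),\qquad(2+\ep+\rho,-2),\qquad(1+\rho,\ep-1)
\]
respectively.

\emph{Conclusion.} Apply $\Lambda P_\la$ to the first equation of \eqref{S} and $P_\la$ to \eqref{Ueq}. Take the coefficients out of the paraproducts by \eqref{A6}, with exponent $1$ for $\tau,e$ and $\frac12$ for $\kappa,\kappa^*,\beta_2$. Modulo $O_\sigma(\cB^2X)$ this gives
\[
\Lambda P_\la T_\tau\dot\kappa=\tau\p\dot w_\la,\qquad\Lambda P_\la T_{\kappa^*}\dot\tau_{>1}=\kappa^*\Lambda P_\la\dot\tau_{>1}=\kappa^*\kappa\,S\dot U_\la,
\]
and similarly for the terms in \eqref{c3}. We have used $|D|v=U_x$, and that $\Lambda\p^{-1}=S=-|D|\p\Lambda^{-1}$ and $\Lambda^2=|D|^3$ at frequencies $|\xi|\ge1$. The discrepancies at low frequency belong to the error.
\end{proof}

We also need rough bounds for the whole nonlinearity. Put $A=1+|U|_{\ep-\frac32}$ and
\[
n_\la=(\cD\dot w_\la-\p\Lambda\dot U_\la,\ \cD\dot U_\la-\p\Lambda\dot w_\la).
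\]

\begin{lemma}\label{l:rough}
In both cases,
\begin{equation}\label{n2}
\|\dot Q\|_{\sigma-1}\lesssim\cB X,\qquad\|n_\la\|_{L^2}\lesssim(\la\cB+\cB^2)\la^{-\sigma}X .
\end{equation}
In Case I, moreover,
\begin{equation}\label{ninf}
\|n_\la\|_{L^\infty}\lesssim\la A\cB^2,\qquad\|\cD\kappa_{\le\la}\|_{L^\infty}\lesssim\la^2\cB+\la\cB^2 .
\end{equation}
\end{lemma}
\begin{proof}
The term $|D|v^2$ is handled by the product rules. The other term of $Q$ is the derivative of
\[
-\sum_\nu[H,\p^{-1}HP_\nu\theta_{>1}]\,\p^4\theta_{\le2\nu},
\]
since higher frequencies of $\p^4\theta$ do not contribute to the commutator. In Case I the $\nu$-th summand is $O(\cB\|w_\nu\|_{L^2})$ in $L^2$. In Case II the products in its difference are $O(\nu^{-\ep}X)$ in $L^1$. Lemma \ref{l:sum} gives the bound for $\dot Q$. The bound for $n_\la$ then follows from \eqref{dyadic}, as $\la^{1/2}\cB^{4/3}\le\la\cB+\cB^2$.

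For \eqref{ninf} we return to \eqref{S}:
\begin{gather*}
\cD w_\la=\p\Lambda U_\la+[\Lambda P_\la,\tau]\kappa,\qquad\cD\kappa_{\le\la}=\p^2U_{\le\la}+[\p P_{\le\la},\tau]\kappa,\\
\cD U_\la=\p|D|^3\theta_\la+[\p P_\la,\tau]U-P_\la\big((VU)_x+Nq_0+K_g\theta_{xxx}\big).
\end{gather*}
By \eqref{A5}, each commutator is bounded by a constant times
\[
\la\|\tau_x\|_{L^\infty}\sum_\nu\nu^{-\frac12}\|\kappa_\nu\|_{L^\infty}\qquad\text{or}\qquad\la\|\tau_x\|_{L^\infty}\sum_\nu\nu^{-1}\|U_\nu\|_{L^\infty}.
\]
Interpolate with weights $\frac13,\frac23$ between $|\kappa|_{1/2}\lesssim\cB$ and $|\kappa|_{\ep-1}\lesssim1$, and between $|U|_0\lesssim\cB$ and $|U|_{\ep-3/2}\le A$. The two sums are then $O(\cB^{1/3})$ and $O(A\cB^{1/3})$, and we use $\|\tau_x\|_{L^\infty}\lesssim\cB^{5/3}$.

The last three terms are $O(\la\cB^2)$. For $Nq_0=\p H_gq_0$ this holds because $[H_gq_0]_\ep\lesssim[q_0]_\ep\lesssim\cB^2$. For $K_g\theta_{xxx}$ it is Lemma \ref{l:map}(c).
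\end{proof}

\subsection{The modified energy}
\begin{proof}[Proof of Theorem \ref{t:energy} and Proposition \ref{p:diff}]
Constants may now depend on $M$, so that $A\lesssim1$. All the series below converge absolutely, because $u$ is smooth in Case I and $\dot u\in H^{s_0}$ in Case II.

Multiply \eqref{dyadic} by $\la^{2\sigma}\dot u_\la$, integrate, and sum. The dispersive terms cancel. The transport terms contribute $O((\|\tau_x\|_{L^\infty}+\|e_x\|_{L^\infty})X^2)$. The operator $S$ is skew-adjoint, and by \eqref{A5} commuting it with $\beta_1$ costs $|\beta_1|_{1/2}\lesssim\cB^2$. With $\beta=\beta_2-\beta_1$ we obtain
\begin{equation}\label{identity}
\frac12\frac d{dt}X^2=\int\dot Q\,\mathfrak a(D)\dot U\,dx+\sum_\la\la^{2\sigma}\int\beta\,\dot U_\la\,S\dot w_\la\,dx+O(\cB^2X^2).
\end{equation}
Here $\mathfrak a(D)=\sum\la^{2\sigma}P_\la^2$ has a smooth even symbol of order $2\sigma$. We remove the first two terms above a large frequency threshold $\mu_0$.

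\emph{Step 1: the form of the cubic term.} Decompose its three factors dyadically. Let $\mu$ be the smallest frequency. The other two are comparable, say to $\la\ge\mu$. We claim that each pair $(\mu,\la)$ contributes a bounded number of terms of the types
\[
\text{(i)}\quad\mu\la^{2\sigma}I(z_\mu,\dot u_\la,\dot u_\la),\qquad\qquad\text{(ii)}\quad I(\dot u_\mu,z_\la,\dot u_\la)\quad\text{(Case II only)}.
\]
Here $I$ is a $(\mu,\la)$-form as in Appendix \ref{a:res}, and $z$ is $u$ or $\tilde u$. Each argument stands for one of the components $U\pm w$, at a frequency comparable to the one shown. An argument of frequency $1$ may carry a Hilbert transform. At higher frequencies $H$ is absorbed into the symbol.

To check this, let $\xi_1+\xi_2+\xi_3=0$ be the frequencies and put $\mathfrak b(\xi)=\xi\mathfrak a(\xi)$, an odd symbol of order $2\sigma+1$.
\begin{itemize}
\item In Case I the first term of $Q$ gives $\int v^2\,\mathfrak a(D)v_x$. Its symmetrized symbol is a multiple of $\sum\mathfrak b(\xi_j)$, which has size $\mu\la^{2\sigma}$ by the mean value theorem.
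\item In Case II it gives $\int(v+\tilde v)\dot v\,\mathfrak a(D)\dot v_x$, with symbol a multiple of $\mathfrak b(\xi_2)+\mathfrak b(\xi_3)$. This has size $\mu\la^{-1}$ when $\xi_1$ is the smallest frequency, and size $1$ always.
\item The second term of $Q$, tested against $\mathfrak a(D)\dot U$ at frequency $\xi_3$, has up to a constant the symbol
\[
\frac{1-\chi(\xi_1)}{\xi_1\Lambda(\xi_1)}\,\frac{\xi_2^3}{\Lambda(\xi_2)}\,\big(|\xi_2||\xi_3|+\xi_2\xi_3\big)\,\mathfrak a(\xi_3).
\]
It vanishes unless $|\xi_1|=|\xi_2|+|\xi_3|$, so it has size $\mu\langle\xi_3\rangle^{2\sigma}$. This is $O(\mu\la^{2\sigma})$, except in Case II when $\xi_3$ is the smallest frequency. There it is $O(1)$.
\end{itemize}
The bounds for the derivatives of these symbols follow in the same way, and the claim is proved.

\emph{Step 2: the cubic correction.} In (i) we have $\|z_\mu\|_{L^\infty}\lesssim\cB$, and $\|Hz_1\|_{L^\infty}\lesssim\|z_1\|_{L^4}\lesssim\cB$. In (ii) we have
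\begin{equation}\label{typeii}
\|\dot u_\mu\|_{L^\infty}+\|H\dot u_\mu\|_{L^\infty}\lesssim\mu X,\qquad\|z_\la\|_{L^2}\|\dot u_\la\|_{L^2}\lesssim\la^{-\ep}X .
\end{equation}
So the terms with $\mu<\mu_0$ add up to $O(\mu_0\cB X^2)$.

For $\mu\ge\mu_0$ we use that $U_\la\pm w_\la$ solves $\cD f=\pm\p\Lambda f$ up to the remainder $n_\la$. (For $\tilde u$ there is the further term $\dot\tau\p\tilde u_\la$. It obeys the same bounds, since $\tau$ and $\tilde\tau$ are bounded in Case II.) By Lemma \ref{l:res}, each term of type (i) or (ii) is, up to an error, the time derivative of
\[
\la^{2\sigma-\frac32}I'(z_\mu,\dot u_\la,\dot u_\la)\qquad\text{or}\qquad\mu^{-1}\la^{-\frac32}I'(\dot u_\mu,z_\la,\dot u_\la).
\]
Since $\|z_\mu\|_{L^\infty}\lesssim\min(\cB,\mu^{3/2-\ep})$, these corrections are $O(\la^{-\ep}X^2)$.

The error consists of the terms in which one factor is replaced by its remainder, and a term containing $\tau_x$. For type (i), by Lemma \ref{l:rough}, it is at most a constant times
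\[
\la^{-\frac32}\big(\mu\cB^2+\|z_\mu\|_{L^\infty}(\la\cB+\cB^2)\big)X^2\lesssim\la^{-\ep}\cB^2X^2 .
\]
For type (ii), by \eqref{n2} and Bernstein's inequality, each remainder obeys the bound used in \eqref{typeii} for the factor it replaces, multiplied by at most $\la$. So the error is $O(\la^{-1/2}X^2)$.

Let $E^{(3)}$ be the sum of the corrections over $\mu_0\le\mu\le\la$. Then $|E^{(3)}|\lesssim\mu_0^{-\ep/2}X^2$, and $\frac d{dt}E^{(3)}$ equals the cubic term in \eqref{identity} up to $O(\mu_0\cB^2X^2)$.

\emph{Step 3: the quartic correction.} Let $\beta^\la$ be $\beta$ with $\kappa,\tilde\kappa$ replaced by $\kappa_{\le\la},\tilde\kappa_{\le\la}$, and set
\[
E^{(4)}=\frac12\sum_{\la\ge\mu_0}\la^{2\sigma}\int\beta^\la\,\dot w_\la\,|D|^{-2}\dot w_\la\,dx .
\]
Since $\|\kappa_{\le\la}\|_{L^\infty}\lesssim\min(\cB,\la^{1-\ep})$, we have $|E^{(4)}|\lesssim\mu_0^{-\ep}X^2$. Together with \eqref{ninf}, the same bound gives
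\[
\la^{-2}\|\cD\beta^\la\|_{L^\infty}\lesssim\cB^2,\qquad\la^{-2}\|\beta^\la\|_{L^\infty}(\la\cB+\cB^2)\lesssim\la^{-\ep}\cB^2 .
\]
Each integral is $\la^{-2}$ times a $(\la,\la)$-form. By Lemma \ref{l:res}(a) and \eqref{n2}, up to $O(\cB^2X^2)$ the time derivative acts only by replacing one factor $\dot w_\la$ with $\p\Lambda\dot U_\la$.

Now $\p\Lambda|D|^{-2}=-S$ at these frequencies. Commuting the multipliers with $\beta^\la$, and replacing $\beta^\la$ by $\beta$, costs $O(\cB^2X^2)$ by \eqref{A5} and $|\kappa|_{1/2}\lesssim\cB$. Both contributions then equal $\frac12\la^{2\sigma}\int\beta\dot U_\la S\dot w_\la$. So $\frac d{dt}E^{(4)}$ equals the quartic term in \eqref{identity} up to $O(\mu_0\cB^2X^2)$, where we include the frequencies $\la<\mu_0$ in the error.

\emph{Step 4.} Put $E=X^2-2E^{(3)}-2E^{(4)}$. For $\mu_0$ large, depending on $M$, we have $\frac12X^2\le E\le\frac32X^2$ and $|\frac d{dt}E|\lesssim\cB^2E$. Case I is Theorem \ref{t:energy}. Case II and Gronwall's inequality give Proposition \ref{p:diff}.
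\end{proof}

\section{Proof of the well-posedness theorem}\label{s:wp}
Decreasing $\ep$ only weakens the hypotheses of Theorem \ref{t:main}, so we assume $s_0<s$. The system is reversible under $(t,R)\mapsto(-t,-R)$.

\subsection{Existence}
Fix an admissible datum, and let $u^*$ be its arclength version. Let $\cO$ be the ball of Lemma \ref{l:chart} around $\theta^*$, of radius $2\delta$. We consider all data in the open set
\[
\mathcal U=\{u_0\in H^s:\ \|u_0\|_{s_0}<\|u^*\|_{s_0}+1,\ \|\theta_0-\theta^*\|_1<\delta\}.
\]
Write \eqref{S} as $u_t=\mathcal Lu+\mathcal N(u)$, where $\mathcal Lu=(\p\Lambda U,\p\Lambda w)$. On bounded subsets of $H^{s_0}$ with $\theta\in\cO$, the function $\tau$ is bounded. So \eqref{dyadic} and \eqref{n2} give
\begin{equation}\label{N}
\|\mathcal N(u)\|_{\sigma-1}\lesssim\|u\|_\sigma\quad(\sigma\ge s_0),\qquad\|\mathcal N(u)-\mathcal N(\tilde u)\|_{-\frac32}\lesssim\|u-\tilde u\|_{-\frac12}.
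\end{equation}
Let $\Pi_n$ be the sharp cutoff to $|\xi|\le n$. For large $n$, the Galerkin system
\[
u^n_t=\mathcal Lu^n+\Pi_n\mathcal N(u^n),\qquad u^n(0)=\Pi_nu_0,
\]
is an ordinary differential equation in $\Pi_nL^2$ with locally Lipschitz right side. It is \eqref{S} with the forcing $f=(\Pi_n-I)\mathcal N(u^n)$. By \eqref{N} and Bernstein's inequality,
\[
\|f_\la\|_{L^2}\lesssim\la^{1-\sigma}\|u^n\|_\sigma,\qquad\|f_\la\|_{L^\infty}\lesssim\la,\qquad\|f\|_{-\frac12}\lesssim n^{-\ep}.
\]

In Case I the forcing does not affect \eqref{identity}, because its spectrum is disjoint from that of $u^n$. It also preserves \eqref{n2} and \eqref{ninf}. Thus Theorem \ref{t:energy} holds for $u^n$, with constants depending on $\|u^n\|_{s_0}$. Moreover $\theta^n$ is bounded in $H^2$ and $\theta^n_t$ in $H^{-1/2}$, so $\|\theta^n(t)-\theta^n(0)\|_1\lesssim t^{2/5}$. A continuity argument gives $T>0$, independent of $n$ and of $u_0\in\mathcal U$, such that on $[0,T]$ the angle $\theta^n$ stays in a smaller concentric ball and
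\begin{equation}\label{tame}
\|u^n(t)\|_\sigma\lesssim_\sigma\|u_0\|_\sigma\qquad\text{for all }\sigma\ge s_0 .
\end{equation}

In Case II, applied to $u^n$ and $u^m$ with $m\ge n$, the forcing adds $O_\sigma(n^{-\ep})$ to \eqref{dyadic}. Hence $\frac d{dt}E\lesssim E+n^{-2\ep}$, and $(u^n)$ is Cauchy in $C([0,T];H^{-1/2})$. By \eqref{N} the limit $u$ solves \eqref{S}. It satisfies \eqref{tame}, and so it is smooth if $u_0$ is.

\subsection{Continuous dependence and uniqueness}
Let $u_0$ range over a compact subset of $\mathcal U$. For large $\la$, compare $u$ with the solution whose datum is $P_{\le\la}u_0$. Proposition \ref{p:diff} and \eqref{tame} give
\[
\sup_t\la^s\|u_\la\|_{L^2}\lesssim\la^{s+\frac12}\|P_{>\la}u_0\|_{-\frac12}+\la^{-1}\|P_{\le\la}u_0\|_{s+1}\lesssim\sum_\mu\min\Big(\frac\la\mu,\frac\mu\la\Big)\mu^s\|P_\mu u_0\|_{L^2}.
\]
By Young's inequality, $\sup_t\|u_{>\la}\|_s\to0$ as $\la\to\infty$, uniformly on the compact set. The low frequencies are continuous in time, and Lipschitz in $u_0$ by Proposition \ref{p:diff}. Hence $u_0\mapsto u$ is continuous from $\mathcal U$ to $C([0,T];H^s)$.

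The function $g$ depends continuously on $\theta$ in $H^{s+3/2}$. Indeed, $g-H\theta$ is continuous in $H^1$, and it is bounded in $H^{s+2}$ because its derivative is $K_g\theta$. By Lemma \ref{l:change} and \eqref{gauge}, $(\bw,R)\in C([0,T];\HH^s)$ depends continuously on its datum. It solves \eqref{HW} by Proposition \ref{p:equiv}(b) for smooth data, and by passing to the limit for all data.

Conversely, take two solutions of \eqref{HW} in $C_t\HH^{s_0}$ with the same datum. By Proposition \ref{p:equiv}(a) they give solutions of \eqref{S}, which for a short time lie in the chart of Lemma \ref{l:chart}. These agree by Proposition \ref{p:diff}, and the functions $h$ agree by \eqref{gauge}. This proves local uniqueness, and hence uniqueness. Continuous dependence on any compact interval of existence follows by covering the trajectory with finitely many charts.

\subsection{Continuation and lifespan}
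Assume the hypotheses of (3). We first bound $A$. Along the flow of $-\tau$, \eqref{ninf} gives for $t'<t$
\[
\|U_\la(t)\|_{L^\infty}\le\|U_\la(t')\|_{L^\infty}+C\int_{t'}^t(\la^{\frac52}\cB+\la A\cB^2).
\]
Average over $t'\in[t-\la^{-5/2},t]$, or take $t'=0$ if $t<\la^{-5/2}$. By the Cauchy--Schwarz inequality,
\[
\|U_\la(t)\|_{L^\infty}\lesssim\|U_\la(0)\|_{L^\infty}+\la^{\frac54}\|\cB\|_{L^2(0,T^*)}+\la\int_0^tA\cB^2 .
\]
Since $\frac54\le\frac32-\ep$, Gronwall's inequality shows that $A$ is bounded on $[0,T^*)$.

The functional $E_s$ is continuous on $H^s$. Approximating locally in time by smooth solutions, we see that the integrated form of Theorem \ref{t:energy} holds for our solution. So $\|u\|_s$ is bounded. By \eqref{gtheta} and Lemma \ref{l:change}, $(\bw,R)$ is bounded in $\HH^s$, and by \eqref{HW} it is Lipschitz in time in $\HH^{s-5/2}$. It therefore converges in $\HH^{s_0}$, as $t\to T^*$, to an admissible pair in $\HH^s$. Solve forward and backward from this pair. By uniqueness in $\HH^{s_0}$ the result extends the given solution, which proves (3).

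For the lifespan in (1), Lemma \ref{l:change} bounds $\|u(0)\|_s$ and $\cA(0)$ by some $M_0$. Let $C_0$ be a large constant. As long as $\|u\|_s+\cA\le C_0M_0$, the quantities $A$, $\cB$ and $\|(\bw,R)\|_{\HH^s}$ are bounded in terms of $M_0$. Theorem \ref{t:energy} then controls $\|u\|_s$, and by interpolation $\bw$ is H\"older in time with values in $C^\ep_*$. So the bound persists for a time depending only on $M_0$, and (3) applies.

\subsection{The periodic case}\label{s:torus}
On $\T=\R/2\pi\mathbb Z$, holomorphic functions have strictly negative frequencies, and $L^p$ norms are taken over a period. Let $\ell(t)$ be the mean of $|Z_\al|$. It is bounded above and below in terms of $\cA$. We normalize by
\[
dx=\ell^{-1}|Z_\al|\,d\al,\qquad dt=\ell^{\frac52}dt',\qquad V-iU=\ell^{\frac32}e^{i\theta}R .
\]
Let $m$ be the mean of $\kappa U$. The computation in Proposition \ref{p:equiv} gives $\ell_{t'}=-m\ell$, and \eqref{S} in the time $t'$ with two changes. First, $\tau$ is the mean zero solution of $\tau_x=\kappa U-m$. Second, the term $\frac12mU$ is added to the left side of the equation for $U$.

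The mean of $U$ is zero and remains so, and $\psi$ is periodic. As $h'$ is now $e^{-g}$ divided by its mean, the system sees $g$ and $\theta$ only modulo constants, and we subtract their means. This adds the mean of $\tau_x\theta$ to the equation for $\theta$. The two new terms are $O(\cB^2X)$ in $H^\sigma$ in both cases. They also obey \eqref{ninf}, because $|m|\lesssim\cB^{5/3}$. Formula \eqref{Kformula}, with the integral over $\R$, holds for periodic functions. So Sections \ref{s:DN} and \ref{s:energy} carry over.

In Lemma \ref{l:rigid} take $\Phi'=e^{-ik\al}/Z_\al$ with $k\ge1$. All nonzero Fourier coefficients of $\beta$ then vanish. Lemmas \ref{l:chart} and \ref{l:smooth} are applied on $H^1/\R$. There $1/z$ is replaced by $\frac12\cot\frac z2$, which for $|x-y|\le\pi$ changes the kernel of $H_g-H$ by a bounded function depending smoothly on $g\in L^\infty$.

To return to \eqref{HW}, recover $\ell$ and the mean of $\theta$ from their evolution equations. Then $(\ell e^{i\theta})_{t'}=\ell\,((\tau+iU)e^{i\theta})_x$. Thus $\int Z_\al\,d\al=\int\ell e^{i\theta}dx$ is conserved, and $\bw$ keeps mean zero. The rest of the argument is unchanged, and Theorem \ref{t:main} is proved. \qed

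\appendix

\section{Paraproduct estimates}\label{a:para}
We set $T_af=\sum_\la a_{\le\max(1,\la/8)}f_\la$. With this convention $af-T_af$ involves only the pieces $a_\nu$ with $\nu\ge2$. We use the following standard paraproduct, remainder and paralinearization bounds \cite[Section 2.8]{BCD}. For $r>0$,
\begin{align}
\|af-T_af\|_r&\lesssim\|a_x\|_{r-1}\|f\|_{L^\infty},\label{A1}\\
\|af-T_af\|_{r+r'-\frac12}&\lesssim\|a_x\|_{r-1}\|f\|_{r'}\qquad(-r<r'<\tfrac12),\label{A2}\\
\|af-T_af-T_fa_{>1}\|_{r+1}&\lesssim\|a_x\|_{L^\infty}\|f\|_r,\label{A3}\\
\|f^3-3T_{f^2}f\|_{r+\frac12}&\lesssim|f|_{\frac12}^2\|f\|_r.\label{A4}
\end{align}
We also use $\|T_af\|_r\lesssim\|a\|_{L^\infty}\|f\|_r$, the Moser estimates, and that $H^{r}$, $r>\frac12$, multiplies $H^{r'}$ for $|r'|\le r$. The Hilbert transform is bounded on $L^4$ and for the seminorm $[\cdot]_\ep$.

Let $L_\la$ be convolution with $\la k(\la\,\cdot)$, with $k$ in a bounded set of Schwartz functions. For $0<\rho\le1$,
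\begin{equation}\label{A5}
\|[L_\la,a]f\|_{L^p}\lesssim\la^{-\rho}[a]_\rho\|f\|_{L^p},\qquad\|[L_\la,a]f_\nu\|_{L^\infty}\lesssim\frac{[a]_1\|f_\nu\|_{L^\infty}}{\max(\la,\nu)} .
\end{equation}
Both follow from the kernel of the commutator, after one integration by parts if $\nu>\la$. Only frequencies of $f$ comparable to $\la$ contribute to $P_\la T_af$, and $\|a-a_{\le\la}\|_{L^\infty}\lesssim\la^{-\rho}[a]_\rho$. So for a smooth symbol $m$ of order $k$ and any real $r$,
\begin{equation}\label{A6}
P_\la m(D)T_af=a\,m(D)f_\la+O_{r+\rho-k}([a]_\rho\|f\|_r).
\end{equation}
If $m$ is bounded but not smooth at the origin, as for $|D|$ and $S$, we add $\|a\|_{L^\infty}$ to $[a]_\rho$ to cover $\la=1$.

\begin{lemma}\label{l:sum}
Let $r>0$ and $f=\sum f^\nu$, where $\|\p^jf^\nu\|_{L^p}\lesssim_j\nu^{j-r}c_\nu$ for all $j$. Then $\|f\|_r\lesssim\|c\|_{\ell^2}$ if $p=2$, $|f|_r\lesssim\|c\|_{\ell^\infty}$ if $p=\infty$, and $\|f\|_{-\frac12}\lesssim\|c\|_{\ell^\infty}$ if $p=1$.
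\end{lemma}
\begin{proof}
Sum the bounds $\|P_\la f^\nu\|_{L^p}\lesssim\min(1,\nu/\la)^j\nu^{-r}c_\nu$ with $j>r$. For $p=1$ use Bernstein's inequality as well.
\end{proof}

\section{Estimates for the change of variables}\label{a:change}

\begin{lemma}\label{l:change}
Let $s>\frac12$ and normalize $h(0)=0$. The map $(\bw,R)\mapsto(g,U)$ is a homeomorphism from the admissible pairs in $\HH^s$ onto the real pairs in $\HH^s$. Each of the quantities
\[
\|(\bw,R)\|_{\HH^s}+\|Z_\al^{-1}\|_{L^\infty},\qquad\|(g,U)\|_{\HH^s}
\]
is bounded in terms of the other, and they bound $\|(\theta,V)\|_{\HH^s}$. With constants depending on $\cA$,
\[
|g|_\ep+[\theta]_\ep\lesssim1,\qquad|(g,\theta)|_{\frac32+\ep}+|(U,V)|_\ep+\|(\theta,U)\|_{L^4}\lesssim\cB .
\]
\end{lemma}
\begin{proof}
Since $h$ is bi-Lipschitz, composition with $h^{\pm1}$ is bounded on $H^r$ for $0\le r\le1$. By density of $C_c^\infty$ it is jointly continuous in the function and in $g\in H^1$. The chain rule $\p_x=e^{-g}\p_\al$ and the product rule extend both facts by induction to $r\le s+\frac52$, the induction being applied first to $g$ itself. In the variable $\al$ we have $\theta=-Hg$ and $e^gV=-H(e^gU)$. The Sobolev assertions now follow from the Moser estimates.

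Bi-Lipschitz maps also preserve $L^4$ and H\"older norms of order less than one. The remaining bounds follow from the boundedness of $H$, the formulas
\[
V-iU=RZ_\al/|Z_\al|,\qquad(g+i\theta)_x=\bw_\al/(|Z_\al|Z_\al),
\]
and the interpolation inequality $|\bw|_{\frac12+\ep}\|\bw_\al\|_{L^\infty}\lesssim\cB$.
\end{proof}

\begin{lemma}\label{l:smooth}
The operator $H_g$ depends smoothly on $g\in H^1$, as a bounded operator on $L^2$ and on $H^1$. For $f\in H^1$, the map $\phi\mapsto dH_g[\phi]f$ is compact on $H^1$.
\end{lemma}
\begin{proof}
The operator $\Gamma_g=H_g-H$ has the kernel
\[
\frac{e^{-g(y)}-\langle e^{-g}\rangle}{\pi(x-y)\langle e^{-g}\rangle}.
\]
The numerator is linear in $e^{-g}-1\in H^1$, and at $y=x+z$ its $L^2_x$ norm is $O(\min(1,|z|))$. So $\Gamma_g$ is a Hilbert--Schmidt operator depending smoothly on $g$. The identity $\p\Gamma_g=-\Gamma_g^*\p$ gives the assertion on $H^1$.

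Let $\phi_n\to0$ weakly in $H^1$. The kernels of $d\Gamma_g[\phi_n]$ tend to zero pointwise, and are bounded by $C\min(|x-y|^{-1/2},|x-y|^{-1})$. By dominated convergence, these operators and their adjoints tend to zero in $L^2$ on compactly supported continuous functions. Being uniformly bounded, they tend to zero strongly. Hence $d\Gamma_g[\phi_n]f\to0$ in $H^1$.
\end{proof}

\section{Three-wave interactions}\label{a:res}
For $\mu\le\la$, a \emph{$(\mu,\la)$-form} is an expression
\[
I(f_1,f_2,f_3)=\iint m(\xi,\eta)\hat f_1(\xi)\hat f_2(\eta)\hat f_3(-\xi-\eta)\,d\xi\,d\eta,
\]
where $m$ is supported in $|\xi|\lesssim\mu$, $|\eta|\lesssim\la$, and $|\p_\xi^j\p_\eta^km|\lesssim\mu^{-j}\la^{-k}$.

\begin{lemma}\label{l:res}
(a) We have $|I|\lesssim Y:=\|f_1\|_{L^\infty}\|f_2\|_{L^2}\|f_3\|_{L^2}$. If $f_1$ and $f_2$ have frequencies $\lesssim\mu$ and $\lesssim\la$, then
\[
\frac d{dt}I(f_1,f_2,f_3)=I(\cD f_1,f_2,f_3)+I(f_1,\cD f_2,f_3)+I(f_1,f_2,\cD f_3)+O(\|\tau_x\|_{L^\infty}Y).
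\]
(b) For any choice of three signs there is a $(\mu,\la)$-form $I'$ such that
\[
I'(\pm\p\Lambda f_1,f_2,f_3)+I'(f_1,\pm\p\Lambda f_2,f_3)+I'(f_1,f_2,\pm\p\Lambda f_3)=\mu\la^{\frac32}I(f_1,f_2,f_3)
\]
whenever the $f_j$ are dyadic pieces of frequencies at least $2$, comparable to $\mu,\la,\la$ respectively.
\end{lemma}
\begin{proof}
(a) We can write
\[
I=\iiint k(y,z)f_1(x+y)f_2(x+z)f_3(x)\,dx\,dy\,dz,\qquad\iint|k|\,(1+\mu|y|+\la|z|)\,dy\,dz\lesssim1 .
\]
This gives the first bound. For the second, substitute $\p_t=\cD+\tau\p_x$ and replace $\tau(x+y)$ and $\tau(x+z)$ by $\tau(x)$. By Bernstein's inequality the error is $O(\|\tau_x\|_{L^\infty}Y)$. What remains is $\tau(x)\p_x(f_1f_2f_3)$, which we integrate by parts.

(b) Cut off $m$ to slightly enlarged dyadic annuli in all three frequencies, and multiply it by $\mu\la^{3/2}/(i\Omega)$, where
\[
\Omega=\sum_j\pm\xi_j|\xi_j|^{\frac32},\qquad(\xi_1,\xi_2,\xi_3)=(\xi,\eta,-\xi-\eta).
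\]
The numbers $|\xi_j|$ are $a$, $b$ and $a+b$ for some $0<a\le b$. So by convexity
\[
|\Omega|\ge(a+b)^{\frac52}-a^{\frac52}-b^{\frac52}\ge\tfrac32ab^{\frac32}\gtrsim\mu\la^{\frac32}.
\]
If $\mu\approx\la$, or if the last two signs agree, the mean value theorem gives $|\p_\xi^j\p_\eta^k\Omega|\lesssim\mu\la^{3/2}\mu^{-j}\la^{-k}$. Otherwise $|\Omega|\approx\la^{5/2}$. In either case $|\p_\xi^j\p_\eta^k\Omega|\lesssim|\Omega|\mu^{-j}\la^{-k}$, so the new symbol defines a $(\mu,\la)$-form.
\end{proof}

\end{document}
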